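\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathcal{F}}

\title{A short proof of the forbidden subgraph characterization of\\
strongly chordal graphs with possible loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph with possible loops is strongly chordal if some ordering of its
vertices makes its adjacency matrix $\Gamma$-free. Hell, Hern\'andez-Cruz,
Huang, and Lin characterized these graphs by nine families of forbidden
induced subgraphs. We give a short proof of their theorem from first
principles. Among the shortest even closed walks of length at least six
without strong chords, we take one that visits looped vertices most often.
A single exchange argument then determines the chords at every looped vertex,
and the forbidden subgraphs can be read off. Farber's characterization of
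strongly chordal graphs, on which the original proof relies, is obtained as a
special case.
\end{abstract}

\section{Background and definitions}

Several well known graph classes can be described by ordering a matrix so that
it is {\em $\Gamma$-free}, i.e., has no submatrix
$\Gamma=\left[\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right]$.
For adjacency matrices with $1$'s on the diagonal this gives the strongly
chordal graphs of Farber \cite{farber}, and for adjacency matrices with $0$'s
on the diagonal it gives the chordal bigraphs of Golumbic and Goss \cite{gg}.
Allowing an arbitrary diagonal places both in one class.

Our graphs are therefore finite graphs with possible loops. We write $u\sim v$
when $u$ and $v$ are adjacent, and put $N(v)=\{u: u\sim v\}$. A vertex $v$ is
{\em reflexive} if $v\sim v$, and {\em irreflexive} otherwise; the same words
apply to a graph when they apply to all its vertices. Induced subgraphs keep
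their loops. A {\em strong ordering} of $G$ is an ordering $u_1,\dots,u_p$ of
its vertices such that, whenever $i<j$ and $k<\ell$,
\[
u_i\sim u_k,\quad u_i\sim u_\ell,\quad u_j\sim u_k
\qquad\text{imply}\qquad u_j\sim u_\ell .
\]
In other words, using this ordering for both rows and columns makes the
adjacency matrix $\Gamma$-free. We call $G$ {\em strongly chordal} if it has a
strong ordering.

Farber \cite{farber} proved that the forbidden induced subgraphs in the
reflexive case are the trampolines and the cycles of length at least four.
Brouwer, Duchet, and Schrijver \cite{bds} gave a short proof of the
corresponding statement about neighbourhood hypergraphs, and also treated the
irreflexive case. When rows and columns may be permuted independently, the
matrices that can be made $\Gamma$-free are the totally balanced ones
\cite{af,hks,lubiw}.

The general case was settled by Hell, Hern\'andez-Cruz, Huang, and Lin
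\cite[Theorem~3]{hhhl}, see also \cite{hhhl2}. Their result is
Theorem~\ref{main} below. The proof in \cite{hhhl} starts from an arbitrary
even closed walk of length at least six without strong chords. It treats
separately the walks that traverse a loop, those that repeat a vertex in some
other way, and those that are cycles. These cases are divided further by the
number and placement of the reflexive vertices, and Farber's theorem is called
upon to produce a trampoline.

We shall see that this case analysis is unnecessary if the walk is well chosen.
In a walk of minimum length with as many reflexive terms as possible, each
reflexive term is adjacent either to all terms of its own parity or to almost
none of them (Lemma~\ref{key}). This one alternative accounts both for the fans
and for the clique of a trampoline. Shortcutting a shortest induced cycle
through another vertex is a standard device. The point here is that a loop lets
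a vertex of the walk itself serve as the shortcut, and that the second
extremal condition controls the shortcuts that save no length. The proof uses
none of the results quoted above.

\section{Graphs with possible loops}

A {\em bad walk} of length $n$ is a cyclic sequence of vertices
$v_0,v_1,\dots,v_{n-1}$, where $n\ge 6$ is even and the subscripts, called
{\em positions}, are read modulo $n$, such that
\begin{equation}\label{bad}
\text{for $i,j$ of opposite parity,}\qquad v_i\sim v_j \iff j=i\pm1 .
\end{equation}
In the language of \cite{hhhl}, this is an even closed walk of length at least
six without strong chords. A vertex may occur twice in a bad walk. However,
{\em distinct positions of the same parity carry distinct vertices}, since by
(\ref{bad}) these vertices have different neighbourhoods. A vertex $v$ is
{\em simple} if the sets $N(x)$, $x\in N(v)$, form a chain under inclusion.

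We begin with the link between bad walks and strong orderings
\cite[Theorem~1 and Corollary~2]{hhhl}, and include a proof to keep the paper
self-contained. The second implication is Lubiw's argument with doubly lexical
orderings \cite{lubiw}. The third is the elimination procedure of
\cite{farber,hhhl}, with a comparison of degrees in place of their sequence of
partial orders.

\begin{theorem}\label{walks}
For a graph $G$ with possible loops, the following are equivalent:
\begin{enumerate}
\item $G$ has a strong ordering;
\item $G$ has no bad walk;
\item each nonempty induced subgraph of $G$ contains a simple vertex.
\end{enumerate}
\end{theorem}

\begin{proof}
$1\Rightarrow2$. Given a strong ordering $<$ and a bad walk, we may assume that
$v_0$ is the earliest vertex of the walk and that $v_1<v_{-1}$. As $v_0<v_2$,
we get $v_2\sim v_{-1}$, contrary to (\ref{bad}).

$2\Rightarrow3$. Statement 2 is hereditary, so it is enough to find a simple
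vertex of $G$. Permute the rows and the columns of the adjacency matrix
independently so that the resulting matrix $(m_{ij})$ maximizes
$\sum 2^{i+j}m_{ij}$. Then, in the last column where two unequal rows differ,
the later row has the $1$; otherwise exchanging them would increase the sum.
The same holds with rows and columns interchanged. If this matrix is
$\Gamma$-free, then the vertex of its first row is simple. If not, choose rows
$r_1<\dots<r_t$ and columns $c_1<\dots<c_t$, with $t\ge2$ as large as possible,
such that
\begin{itemize}
\item[(i)] $r_a\sim c_b$ if and only if $|a-b|=1$ or $a=b=1$;
\item[(ii)] the rows $r_1,\dots,r_{t-1}$ agree in all columns after $c_t$, and
the columns $c_1,\dots,c_{t-1}$ agree in all rows after $r_t$.
\end{itemize}
(A copy of $\Gamma$ is such a choice with $t=2$.) The rows $r_{t-1},r_t$ have
entries $1,0$ in column $c_t$. They have entries $0,1$ in the last column
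$c_{t+1}$ where they differ, so $c_{t+1}>c_t$. By (ii), $r_t$ is the only
neighbour of $c_{t+1}$ among $r_1,\dots,r_t$. Define $r_{t+1}$ symmetrically.
The extended sequences satisfy (ii), so the maximality of $t$ forces
$r_{t+1}\sim c_{t+1}$. Now the walks $r_1,c_2,r_3,\dots$ and
$c_1,r_2,c_3,\dots$, joined by the edges $r_1c_1$ and $r_{t+1}c_{t+1}$, form a
bad walk of length $2t+2$, a contradiction.

$3\Rightarrow1$. Having chosen $u_1,\dots,u_{i-1}$, let $G_i$ be the subgraph
induced by the remaining vertices, and put $N_i(x)=N(x)\cap V(G_i)$. Let $u_i$
be a simple vertex $x$ of $G_i$ for which the sequence
\[
\bigl(|N_i(x)|,\ |N_{i-1}(x)|,\ \dots,\ |N_1(x)|\bigr)
\]
is lexicographically least. Suppose that $i<j$ and $k<\ell$ violate the
definition of a strong ordering; by symmetry let $i\le k$. Since $u_i$ is
simple in $G_i$ and $u_j\in N_i(u_k)\setminus N_i(u_\ell)$, we have
$N_i(u_\ell)\subsetneq N_i(u_k)$. Hence $N_s(u_\ell)\subseteq N_s(u_k)$ for
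$i\le s\le k$. Thus $u_\ell$, like $u_k$, is simple in $G_k$, and its sequence
is smaller than that of $u_k$. This contradicts the choice of $u_k$.
\end{proof}

We now describe the obstructions. In a cycle with vertices $0,1,\dots,m-1$, a
{\em regular fan} at $0$, or at $m-1$, consists of the edges joining that
vertex to all other vertices whose labels have the same parity as its own.
A {\em weak trampoline} consists of a reflexive clique $x_1,\dots,x_k$,
$k\ge3$, and further vertices $y_1,\dots,y_k$, each with or without a loop,
subject to two conditions. The neighbours of $y_i$ in the clique are exactly
$x_i$ and $x_{i+1}$, where $x_{k+1}=x_1$; and the edges between distinct
vertices $y_i$ form a matching, possibly empty, that covers only irreflexive
vertices.\footnote{The reflexive weak trampolines are Farber's trampolines.
Where \cite{hhhl} recalls his definition, the subscript $i$ of the first
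neighbour is misprinted as $i-1$.}

\begin{theorem}[\cite{hhhl}]\label{main}
A graph with possible loops is strongly chordal if and only if none of its
induced subgraphs belongs to one of the following families, whose members have
no edges or loops other than those specified.
\begin{itemize}
\item[$\F_1$:] reflexive cycles of length $m\ge4$;
\item[$\F_2$:] irreflexive cycles of length $m=3$ or $m\ge5$;
\item[$\F_3$:] cycles of length $m\ge5$ with one loop;
\item[$\F_4$:] cycles of length $m\ge5$ with loops at $0$ and $m-1$;
\item[$\F_5$:] cycles of even length $m\ge6$ with a loop and a regular fan,
both at $0$;
\item[$\F_6$:] the cycles of $\F_4$ with a regular fan added at $0$;
\item[$\F_7$:] the cycles of $\F_4$ with regular fans added at $0$ and at $m-1$;
\item[$\F_8$:] weak trampolines;
\item[$\F_9$:] paths of length at least two with a loop at each end.
\end{itemize}
\end{theorem}

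Let $\F$ be the union of the nine families. For necessity it suffices, by
Theorem~\ref{walks}, to exhibit a bad walk in each member of $\F$.
\begin{itemize}
\item In a weak trampoline take $x_1,y_1,\dots,x_k,y_k$, and in the reflexive
four-cycle take $0,0,1,2,2,3$.
\item In an odd cycle of $\F_2$ go around twice, and in a path $0,1,\dots,m$ of
$\F_9$ take $0,1,\dots,m,m,\dots,1,0$. In both cases each vertex has exactly
two neighbours, and occurs once in a position of each parity.
\item In every remaining graph $m\ge5$, and all chords join labels of equal
parity. If $m$ is even, take $0,1,\dots,m-1$. If $m$ is odd, take
$0,1,\dots,m-1,w$, where $w$ is a vertex whose neighbours with even labels are
exactly $0$ and $m-1$. In $\F_7$ we can use $w=2$. In $\F_1,\F_3,\F_4,\F_6$ we
can use $w=m-1$, placing the loop of $\F_3$ at that vertex.
\end{itemize}

For sufficiency, assume from now on that $G$ has no induced subgraph in $\F$.
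We first record three immediate consequences.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(a)] Reflexive vertices joined by a walk with only irreflexive internal
vertices are adjacent.
\item[(b)] The common neighbours of two non-adjacent reflexive vertices form a
reflexive clique.
\item[(c)] The irreflexive vertices induce a bipartite graph.
\end{itemize}
\end{lemma}

\begin{proof}
If (a) fails, a shortest path between the two vertices, using only vertices of
the walk, induces a member of $\F_9$. In (b), the common neighbours are
reflexive by (a), and two non-adjacent ones would complete a four-cycle in
$\F_1$. If (c) fails, a shortest odd cycle on irreflexive vertices induces a
member of $\F_2$.
\end{proof}

Suppose that $G$ is not strongly chordal, so that it has a bad walk by
Theorem~\ref{walks}. Choose a bad walk $W: v_0,\dots,v_{n-1}$ {\em of minimum
length and, subject to this, with the largest number of positions that carry
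reflexive vertices}. We are free to rotate or reverse $W$. Call a position $i$
a {\em hub} if $v_i\sim v_j$ for every $j$ of the same parity as $i$, including
$j=i$. The next lemma is the only place where the choice of $W$ is used.

\begin{lemma}\label{key}
Suppose that $v_i$ is reflexive and $i$ is not a hub. Then $v_i\sim v_j$ for at
most one position $j\ne i$ of the same parity as $i$. If there is such a
position, then $j=i\pm2$, and the intermediate vertex $v_{i\pm1}$ is reflexive.
\end{lemma}

\begin{proof}
Let $i=0$, and suppose that $j$ exists. The even positions carrying neighbours
of $v_0$ include $0$ and $j$, so they cut $W$ into at least two segments, all
of even length. As $0$ is not a hub, one segment $v_a,\dots,v_b$ has
$4\le b-a\le n-2$. Its ends are its only even positions carrying neighbours of
$v_0$, and hence
\[
W':\ v_a,v_{a+1},\dots,v_b,v_0
\]
is a bad walk of length $b-a+2$. By the minimality of $n$ we have $b-a=n-2$.
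So there is just one other segment, and it has length two. Thus $j$ is unique,
$j=\pm2$, and $W'$ arises from $W$ by putting the reflexive vertex $v_0$ in
place of $v_{\pm1}$. By the choice of $W$, the replaced vertex is reflexive as
well.
\end{proof}

\begin{lemma}\label{runs}
No two consecutive vertices of $W$ are irreflexive.
\end{lemma}

\begin{proof}
Any stretch of irreflexive vertices of $W$ alternates between the two sides of
the bipartite graph in Lemma~\ref{basic}(c). Hence its vertices are distinct,
and by (\ref{bad}) the only edges among them are those of $W$. In particular
$W$ has a reflexive vertex, as otherwise it induces a member of $\F_2$. So if
the lemma fails, we may assume that $v_0$ and $v_h$ are reflexive and that
$P: v_1,\dots,v_{h-1}$ is an induced irreflexive path, where $3\le h\le n$.
By Lemma~\ref{basic}(a) we have $v_0\sim v_h$, and therefore $h\ge4$ by
(\ref{bad}).

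We claim that either $0$ is a hub, or $v_1$ is the only neighbour of $v_0$ on
$P$. Suppose that $0$ is not a hub and that $v_0\sim v_j$ with $2\le j<h$. If
$j$ is odd, then $j=n-1$. If $j$ is even, then Lemma~\ref{key} shows that
$j=n-2$ and $v_{n-1}$ is reflexive, because $v_1$ is irreflexive. Either way
$j=h-1\ge4$. So the neighbours of $v_0$ on $P$ are exactly its two ends, and
$v_0$ and $P$ induce a member of $\F_3$. This proves the claim. Symmetrically,
either $h$ is a hub, or $v_{h-1}$ is the only neighbour of $v_h$ on $P$.

If $v_0\ne v_h$, then $h<n$ and $v_0,\dots,v_h$ is a cycle of length at least
five. By the claim and (\ref{bad}), each of its two reflexive vertices has
either no chords or exactly those of a regular fan. So it induces a member of
$\F_4\cup\F_6\cup\F_7$.

If $v_0=v_h$, then this vertex is adjacent to both ends of $P$, so $0$ is a
hub. Hence $v_h\sim v_2$, and $h$ is even by (\ref{bad}). Distinct even
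positions carry distinct vertices, so $h=n$, and $W$ induces a member of
$\F_5$.
\end{proof}

\begin{lemma}\label{hubs}
All even positions are hubs, or all odd positions are hubs.
\end{lemma}

\begin{proof}
By Lemmas \ref{runs} and \ref{basic}(a),
\begin{equation}\label{ear}
\text{if $v_i$ is irreflexive, then $v_{i-1}$ and $v_{i+1}$ are reflexive and
adjacent.}
\end{equation}
Suppose that there is no hub. Then all vertices of $W$ are reflexive, by
(\ref{ear}) and Lemma~\ref{key}. If $v_i\sim v_{i+2}$ for some $i$, rotate $W$
so that $i=0$, and put $a=2$; otherwise put $a=1$. In both cases
$v_a\not\sim v_{n-1}$. By Lemma~\ref{key} and (\ref{bad}), $v_0$ is adjacent to
the ends of the walk $v_a,\dots,v_{n-1}$ and to none of its internal vertices.
A shortest path between these ends, using only vertices of this walk, together
with $v_0$ induces a member of $\F_1$. So there is a hub.

It remains to show that if $0$ is a hub, then so is $2$. The vertices $v_2$ and
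$v_4$ are reflexive and adjacent. This follows from (\ref{ear}) if $v_3$ is
irreflexive, and from Lemma~\ref{basic}(b), applied to $v_0$ and $v_3$, if
$v_3$ is reflexive. Thus the reflexive vertex $v_2$ is adjacent to both $v_0$
and $v_4$, and $2$ is a hub by Lemma~\ref{key}.
\end{proof}

\begin{lemma}\label{last}
The vertices of $W$ induce a weak trampoline.
\end{lemma}

\begin{proof}
By Lemma~\ref{hubs}, the positions of one parity carry a reflexive clique $X$
with $n/2\ge3$ vertices. Let $Y$ be the set of the $n/2$ vertices in the other
positions. The neighbours in $X$ of a vertex of $Y$ are just the two next to it
on $W$; in particular $X$ and $Y$ are disjoint. Only the edges within $Y$
remain to be examined. Given distinct $y,y'\in Y$, choose $x,x'\in X$ with
$x\in N(y)\setminus N(y')$ and $x'\in N(y')\setminus N(y)$.

If $y\sim y'$, then the non-adjacent vertices $y,x'$ have the non-adjacent
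common neighbours $x,y'$, so $y$ is irreflexive by Lemma~\ref{basic}(b). Thus
all edges between distinct vertices of $Y$ have irreflexive ends.

If $y$ and $y'$ are both adjacent to a third vertex $z\in Y$, then all three
are irreflexive, and $y\not\sim y'$ by Lemma~\ref{basic}(c). The five-cycle
$x,y,z,y',x'$ then has loops exactly at $x$ and $x'$, and its only possible
chords are $xz$ and $x'z$. It induces a member of $\F_4\cup\F_6\cup\F_7$, which
is impossible. So the edges between distinct vertices of $Y$ form a matching.
\end{proof}

Since $G$ has no induced subgraph in $\F_8$, Lemma~\ref{last} gives a
contradiction, and Theorem~\ref{main} is proved.

\section{Conclusions}

The proof does not assume either of the two classical cases, and so it yields
both. The reflexive members of $\F$ are the trampolines and the cycles of
length at least four, which gives Farber's theorem. The irreflexive members are
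the cycles of length other than four, which gives the description of chordal
bigraphs by $\Gamma$-free orderings.

The proof also says where to find an obstruction. Let $G$ be any graph with
possible loops that is not strongly chordal, and let $W$ be a shortest bad walk
in $G$ with the most reflexive positions. Applying Lemmas
\ref{basic}--\ref{last} to the subgraph induced by $W$, we see that this
subgraph either is itself a weak trampoline, or contains an induced member of
one of the other eight families.

\end{document}
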